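# The Limit of Tractable Inference for Preference Languages Based on Lexicographic Models

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine which preference statements can be added to comparisons between outcomes without making lexicographic inference intractable. Wilson and George showed that strong compositionality is sufficient. We replace it by a strictly weaker property, *closure under insertion*, and prove that this property is exact. For any finite set of statement templates, used together with comparisons, consistency is polynomial if every template is insertion-closed, and NP-complete otherwise. We then identify all the insertion-closed negations of statements in the language $\mathcal L_{pqT}$, obtaining a tractable language strictly larger than their $\mathcal L'_{pqT}$. For $\mathcal L'_{pqT}$ itself, we decide consistency in time linear in the input, where the previous bound was $O(n^2g)$ for $n$ variables and $g$ statements. We also obtain polynomial inference for every query in $\mathcal L_{pqT}$, and faster computation of optimal alternatives.

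## 1 Introduction

Lexicographic orders are a long-standing model of choice between alternatives with several features [4], and have been studied in marketing [9] and machine learning [2, 12]. A system that has elicited a few preference statements from a user can ask what holds in every lexicographic model of those statements. This inference problem reduces to consistency, since a query follows exactly when its negation is inconsistent with the input.

The most general tractability result for this problem that we know of is due to Wilson and George [15] (see also [6]). They prove that a single greedy pass decides the consistency of *strongly compositional* statements. They apply this to an expressive language $\mathcal L'_{pqT}$, obtaining an $O(n^2g)$ algorithm for $n$ variables and $g$ statements. Their condition is a sufficient one, and $\mathcal L'_{pqT}$ contains only some negations, so the reduction from inference to consistency covers only some queries.

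We improve both the general theorem and its application. Call a statement *insertion-closed* if inserting one of its models into another, at any position, again gives a model. This is strictly weaker than strong compositionality, and we show that at most $n+1$ greedy passes decide the consistency of such statements (Theorem 1). Unless P = NP, the condition cannot be weakened further: copies of *any* one statement that violates it, together with comparisons between outcomes, give an NP-complete problem (Theorem 2). We use this dichotomy to classify all negations of statements in $\mathcal L_{pqT}$ (Theorem 3). For the resulting language we give an algorithm that runs in linear time on all strongly compositional inputs, and so on all of $\mathcal L'_{pqT}$ (Theorem 4).

Earlier algorithms treat strict comparisons between outcomes [9], or non-strict statements of the kind introduced in [13], as in [14]. Wilson, George and O'Sullivan [16] treat comparisons with fixed value orders by an extension of topological sorting, which in that setting can be run in $O(ng)$ time. Our linear-time algorithm must also find the value orders. It uses the counting technique familiar from topological sorting [8] and Horn satisfiability [3]. The hardness results in [16, 7] concern hierarchical models, in which variables can be equally important. We borrow from [16] the device of testing clauses with a variable that is forced to appear.

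Other related work concerns constraint satisfaction, where classification by closure properties goes back to Schaefer [11]. The closest such result is Bodirsky and Kára's dichotomy for temporal constraints [1], whose tractable classes include AND/OR precedence constraints [10]. Their shuffle-closed constraints resemble strongly compositional statements. A lexicographic model, however, may omit variables, and it chooses a value order for each variable that it includes. Our proofs do not rely on their classification.

Section 2 recalls lexicographic models. Section 3 introduces insertion-closed statements and the general algorithm, and Section 4 proves the dichotomy. Section 5 treats $\mathcal L_{pqT}$ and its negations, Section 6 treats optimal alternatives, and Section 7 concludes.

## 2 Lex Models, Composition and Insertion

This section fixes notation, mostly that of [15], and defines the operation on which our results rest.

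Let $V$ be a set of $n$ variables. Each $X\in V$ has a finite domain $D(X)$ with at least two values (a variable with one value affects no comparison). An *outcome* assigns a value to every variable. A *pair* $(X,\ge_X)$ consists of a variable and a total order on its domain. A *lex model* $\pi$ is a possibly empty sequence of pairs on distinct variables, and $V_\pi$ is the set of variables that it involves. We say that $\pi$ is *within* $A$ if $V_\pi\subseteq A$. A variable $X$ *precedes* $Y$ in $\pi$ if $X$ is involved and $Y$ is either later or not involved.

For outcomes $\alpha$ and $\beta$, we write $\alpha\equiv_\pi\beta$ if they agree on $V_\pi$. Otherwise, let $X$ be the first variable of $\pi$ on which they differ; then $\alpha\succ_\pi\beta$ if $\alpha(X)>_X\beta(X)$. The relation $\succeq_\pi$ is the union of $\succ_\pi$ and $\equiv_\pi$.

**Composition and insertion.** The *composition* $\pi\circ\pi'$ is obtained by concatenating $\pi$ and $\pi'$ and keeping only the first pair on each variable. It is associative, and $V_{\pi\circ\pi'}=V_\pi\cup V_{\pi'}$. When no variable is repeated we simply write $\pi\pi'$. We write $\sigma\sqsubseteq\pi$ if $\sigma$ is a prefix of $\pi$, possibly empty or equal to $\pi$. An *insertion of $\pi'$ into $\pi$* is a lex model
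$$\sigma\circ\pi'\circ\pi,\qquad\text{where }\sigma\sqsubseteq\pi .$$
It follows $\pi$ for a while, continues with $\pi'$, and then finishes $\pi$.

The *projection* $\pi|_U$ keeps only the pairs on variables in $U$. Projection preserves prefixes and commutes with composition, so it maps insertions to insertions.

## 3 Lexicographic Inference and Insertion-Closed Preference Statements

Here we define closure under insertion, relate it to strong compositionality, and derive an algorithm for consistency.

A *statement* $\varphi$ is any condition on lex models, and $\pi\models\varphi$ means that $\pi$ satisfies it, or is a *model* of it. A set $\Gamma$ of $g$ statements is *consistent* if they have a common model. We write $\Gamma\models\varphi$ if all their common models satisfy $\varphi$. The *comparisons* are the statements $\alpha\ge\beta$ and $\alpha>\beta$, which hold in $\pi$ when $\alpha\succeq_\pi\beta$ and $\alpha\succ_\pi\beta$ respectively.

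For $A\subseteq V$, write $\pi\models^*_A\varphi$ if $\pi$ is a prefix of some model of $\varphi$ within $A$. Write $\pi\models^*_A\Gamma$ if this holds for each $\varphi\in\Gamma$ separately. This relation is inherited by prefixes of $\pi$. The case $A=V$ is the relation $\models^*$ of [15], and the case $A=V_\pi$ is $\models$.

### 3.1 Insertion-Closed Statements

Following [15], $\varphi$ is *compositional* if its models are closed under composition. It is *strongly compositional* if $\pi\models^*\varphi$ and $\pi'\models\varphi$ imply $\pi\circ\pi'\models\varphi$. Comparisons are strongly compositional [15, Proposition 1], and so are conjunctions of strongly compositional statements. If the models of $\varphi$ are closed under prefixes, then $\models^*$ and $\models$ agree on $\varphi$, and the two notions coincide.

**Definition 1.** A statement $\varphi$ is *insertion-closed* if $\sigma\circ\pi'\circ\pi\models\varphi$ whenever $\pi\models\varphi$, $\pi'\models\varphi$ and $\sigma\sqsubseteq\pi$. A set of statements is insertion-closed if each member is.

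For $B\subseteq V$, let "$\psi$ *unless* $B$" be the statement that holds in $\pi$ if $\pi\models\psi$ or $V_\pi\cap B\neq\emptyset$. If outcomes $\gamma$ and $\delta$ differ exactly on $B$, it says that $\psi$ holds provided the user is indifferent between $\gamma$ and $\delta$.

**Proposition 1.** *The following are equivalent.*

- *(I) $\varphi$ is insertion-closed.*
- *(II) For every $A\subseteq V$, if $\sigma\models^*_A\varphi$ and $\pi'$ is a model of $\varphi$ within $A$, then $\sigma\circ\pi'\models^*_A\varphi$.*
- *(III) $\varphi$ is equivalent to a conjunction of statements "$\psi$ unless $B$" with each $\psi$ strongly compositional.*

*Proof.* (I)⇒(II): Choose a model $\pi$ of $\varphi$ within $A$ with $\sigma\sqsubseteq\pi$. Then $\sigma\circ\pi'\circ\pi$ is a model of $\varphi$ within $A$ that begins with $\sigma\circ\pi'$.

(II)⇒(III): Define $\psi_A$ by $\pi\models\psi_A\iff\pi\models^*_A\varphi$. Its models are closed under prefixes. Given two of them, $\sigma$ and $\sigma'$, extend $\sigma'$ to a model $\pi'$ of $\varphi$ within $A$. By (II), $\sigma\circ\pi'$ satisfies $\psi_A$, and hence so does its prefix $\sigma\circ\sigma'$. Thus $\psi_A$ is strongly compositional. Every model of $\varphi$ satisfies "$\psi_A$ unless $V\setminus A$" for all $A$. Conversely, if $\pi$ satisfies all these statements, then taking $A=V_\pi$ gives $\pi\models\varphi$.

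(III)⇒(I): Closure under insertion is preserved by conjunction, so consider one statement "$\psi$ unless $B$". Let $\pi$ and $\pi'$ satisfy it, and let $\sigma\sqsubseteq\pi$. If $\pi$ or $\pi'$ involves a variable of $B$, then so does $\sigma\circ\pi'\circ\pi$. Otherwise both satisfy $\psi$, and $\sigma\models^*\psi$. Strong compositionality gives $\sigma\circ\pi'\models\psi$, and a second application gives $\sigma\circ\pi'\circ\pi\models\psi$. ∎

Taking $B=\emptyset$ in (III), and $\sigma=\pi$ in Definition 1, we obtain
$$\text{strongly compositional}\ \Rightarrow\ \text{insertion-closed}\ \Rightarrow\ \text{compositional}.$$

Consider a choice between flats, with $V=\{\textit{district},\textit{floor},\textit{lift}\}$. Let $\varphi_0$ say that the lift matters only if the floor does, that is, "$\textit{lift}\notin V_\pi$ unless $\{\textit{floor}\}$". This is insertion-closed by (III). However, a lex model involving only *lift* extends to a model of $\varphi_0$, the empty model satisfies $\varphi_0$, and their composition does not. So the first implication is strict. Section 5 shows that the second is strict too.

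### 3.2 Checking Consistency of a Set of Insertion-Closed Preferences

Call $\pi$ *$A$-maximal* for $\Gamma$ if $\pi$ is within $A$, $\pi\models^*_A\Gamma$, and no pair can be appended to $\pi$ without losing one of these two properties.

**Lemma 1.** *Let $\Gamma$ be insertion-closed and let $\pi$ be $A$-maximal for $\Gamma$. Then every model $\tau$ of $\Gamma$ within $A$ has $V_\tau\subseteq V_\pi$.*

*Proof.* By Proposition 1(II), $\pi\circ\tau\models^*_A\Gamma$. If $\pi\circ\tau$ were longer than $\pi$, its prefix of length $|V_\pi|+1$ would contradict $A$-maximality. ∎

This suggests the following algorithm. Set $A:=V$ and repeat these steps.

1. If some statement of $\Gamma$ has no model within $A$, report inconsistency.
2. Starting from the empty model, append pairs until an $A$-maximal $\pi$ is reached.
3. If $\pi\models\Gamma$, return $\pi$. Otherwise set $A:=V_\pi$.

**Theorem 1.** *For insertion-closed $\Gamma$, the algorithm decides consistency in at most $n+1$ passes. If $\Gamma$ is consistent, it returns a model $\pi$ such that every model of $\Gamma$ is within $V_\pi$. With domains of size at most $d$, it makes $O(n^3g\,d!)$ tests of the form $\pi\models^*_A\varphi$.*

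*Proof.* By Lemma 1 and induction, every model of $\Gamma$ is within the current set $A$, and within $V_\pi$ after step 2. So both possible answers are correct. If $V_\pi=A$ after step 2, then $\pi\models^*_A\Gamma$ means $\pi\models\Gamma$, and the algorithm stops. Hence $A$ shrinks in every pass but the last. A pass has at most $n+1$ stages, each trying at most $n\,d!$ pairs against $g$ statements. ∎

The first pass is the algorithm of [15], and it is enough when $\Gamma$ is strongly compositional. To see why more passes are needed in general, add to $\varphi_0$ the comparisons $\alpha\ge\beta$ and $\beta\ge\alpha$, where $\alpha$ and $\beta$ differ only on *floor*. The first pass produces a lex model involving *district* and *lift*, which violates $\varphi_0$. The second pass excludes *lift* and returns a model.

## 4 A Dichotomy for Preference Languages

We now show that closure under insertion is necessary for tractability, as well as sufficient.

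A *template* $\theta$ is a statement over its own finite set $U$ of variables. An *instance* of $\theta$ is given by an injective map $f:U\to V$ that preserves domains. It holds in $\pi$ if $\pi|_{f(U)}$, with its variables renamed back, satisfies $\theta$. For a finite set $\Theta$ of templates, $\mathrm{Cons}(\Theta)$ is the problem of deciding consistency for a given set of comparisons and instances of members of $\Theta$. The variables and their domains are listed in the input.

### 4.1 Conditions Expressible by Comparisons

For distinct variables $X_i$ and values $a_i\neq b_i$, let
$$\langle X_1:a_1>b_1,\ \dots,\ X_k:a_k>b_k\rangle$$
denote a comparison $\alpha\ge\beta$ in which $\alpha(X_i)=a_i$, $\beta(X_i)=b_i$, and $\alpha$ and $\beta$ agree elsewhere. It holds in $\pi$ exactly when no listed variable is involved, or the earliest one, $X_i$, has $a_i$ ordered above $b_i$.

A *marker* is a variable $M$ with domain $\{0,1\}$ on which we impose $\langle M:1>0\rangle$. Inside a lex model we write $M$ for the pair $(M,1>0)$. We need two kinds of condition.

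- $\mathrm{Wait}(Y,\mathcal M)$, for a set $\mathcal M$ of markers not containing $Y$: if $Y$ is involved, then some member of $\mathcal M$ precedes it.
- $\mathrm{Prefix}(\rho,C)$, for a lex model $\rho$ and a marker $C\notin V_\rho$: the pairs whose variables lie in $V_\rho$ and precede $C$ form, in order, a prefix of $\rho$.

**Lemma 2.** *Given the comparisons imposed on markers, each of these conditions is equivalent to a set of non-strict comparisons that can be built in polynomial time.*

*Proof.* For $\mathrm{Wait}(Y,\mathcal M)$, choose values $a\ne b$ of $Y$. Take two comparisons, both listing $M:1>0$ for every $M\in\mathcal M$, one also listing $Y:a>b$ and the other $Y:b>a$. They both hold exactly when $Y$ is not the earliest involved variable of $\mathcal M\cup\{Y\}$.

For $\mathrm{Prefix}(\rho,C)$, let $\rho=(X_1,\ge_1),\dots,(X_k,\ge_k)$. Take $\langle X_i:a>b,\ C:1>0\rangle$ for all $i$ and all $a>_ib$. These say that if $X_i$ precedes $C$, then its order is $\ge_i$. Now fix values $a_i>_ib_i$, and for each $i<k$ add
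$$\langle X_i:a_i>b_i,\ \ X_{i+1}:b_{i+1}>a_{i+1},\ \ C:1>0\rangle .$$
Given the previous comparisons, this fails exactly when $X_{i+1}$ is the earliest of the three variables. So it says that if $X_{i+1}$ precedes $C$, then $X_i$ precedes $X_{i+1}$. ∎

### 4.2 The Dichotomy

**Theorem 2.** *Let $\Theta$ be a finite set of templates. If every member of $\Theta$ is insertion-closed, then $\mathrm{Cons}(\Theta)$ is in P. Otherwise $\mathrm{Cons}(\Theta)$ is NP-complete, and deciding whether an input entails a given comparison $\alpha\ge\beta$ is coNP-complete.*

*Proof.* **Tractability.** Projection maps insertions to insertions, so instances of insertion-closed templates are insertion-closed. Comparisons are insertion-closed too, so Theorem 1 applies. It remains to perform each pass in polynomial time.

Let $\pi$ be within $A$. For an instance $\varphi$ given by $f$, the test $\pi\models^*_A\varphi$ depends only on $\pi|_{f(U)}$ and $A\cap f(U)$, because pairs that extend the projection can be appended to $\pi$. It is therefore a lookup in a fixed table. For comparisons, $\pi\models^*_A\alpha\ge\beta$ holds if and only if $\alpha\succeq_\pi\beta$. The test for $\alpha>\beta$ requires in addition that $\alpha$ and $\beta$ differ on $A$.

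In step 2, a variable occurring in an instance has a domain of bounded size, so we can try all its orders. Any other $X\in A\setminus V_\pi$ can be appended with order $\ge_X$ exactly when $\alpha(X)\ge_X\beta(X)$ for every comparison in $\Gamma$ with $\alpha\equiv_\pi\beta$. Topological sorting finds such an order if there is one.

**The reduction.** Membership in NP and coNP is clear. Suppose that $\theta\in\Theta$, over variables $U$, is not insertion-closed. By Proposition 1(II), there are $A\subseteq U$ and models $\mu=\sigma\tau$ and $\nu$ of $\theta$ within $A$ such that $\sigma\circ\nu\not\models^*_A\theta$. Let $\rho$ be $\nu$ with its pairs on $V_\sigma$ deleted, so that $\sigma\circ\nu=\sigma\rho$. Thus
$$\text{no model of $\theta$ within $A$ begins with $\sigma\rho$.}\tag{$*$}$$

We reduce from the NP-complete problem Set Splitting [5]. Given a finite set $I$ and a family $\mathcal S$ of subsets of $I$, it asks for a partition of $I$ into two parts that both meet every $S\in\mathcal S$.

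For each $i\in I$, take a fresh copy $U^i$ of $U$ and two markers $F_i$ and $F'_i$. A superscript $i$ will denote the copy of a variable or lex model in $U^i$. Take two more markers $C_1$ and $C_2$. Let $\Gamma$ contain the instance of $\theta$ on each $U^i$, the comparisons imposed on markers, and comparisons expressing the following, for all $i\in I$ and $S\in\mathcal S$.

1. $\mathrm{Wait}(X^i,\emptyset)$ for $X\in U\setminus A$.
2. $\mathrm{Wait}(X^i,\{C_1\})$ for $X\in A\setminus V_\sigma$, and $\mathrm{Wait}(X^i,\{C_2\})$ for $X\in A\setminus V_{\sigma\rho}$.
3. $\mathrm{Prefix}(\sigma^iF_i,\,C_1)$ and $\mathrm{Prefix}(\rho^iF'_i,\,C_2)$.
4. $\mathrm{Wait}(C_1,\{F_j:j\in S\})$ and $\mathrm{Wait}(C_2,\{F'_j:j\in S\})$.
5. $\mathrm{Wait}(C_2,\{C_1\})$, and $\beta>\alpha$, where $\beta(C_2)=1$, $\alpha(C_2)=0$, and $\alpha$ and $\beta$ agree elsewhere.

Since $\theta$ is fixed, $\Gamma$ can be built in polynomial time.

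**From a model to a splitting.** Let $\pi\models\Gamma$. By condition 5, $\pi$ involves $C_1$ and, later, $C_2$. Put
$$I_1=\{i:F_i\text{ precedes }C_1\},\qquad I_2=\{i:F'_i\text{ precedes }C_2\}.$$
By condition 4, both sets meet every $S\in\mathcal S$.

Suppose that $i\in I_1\cap I_2$. By condition 3, all of $\sigma^i$ occurs in order before $C_1$, and all of $\rho^i$ occurs in order before $C_2$. By conditions 1 and 2, the only variables of $U^i$ before $C_1$ are those of $\sigma^i$, and the only ones before $C_2$ are those of $\sigma^i\rho^i$. So $\pi|_{U^i}$ begins with $\sigma^i\rho^i$. It is within the copy of $A$ by condition 1, and it satisfies the copy of $\theta$. This contradicts $(*)$. Hence $I_1$ and $I_2$ are disjoint, and $(I_1,I\setminus I_1)$ is a splitting.

**From a splitting to a model.** Given a splitting $(I_1,I_2)$, let $\pi$ be the concatenation
$$\big(\sigma^iF_i\big)_{i\in I_1}\ \ C_1\ \ \big(\nu^iF'_i\big)_{i\in I_2}\ \ C_2\ \ \big(\tau^i\big)_{i\in I_1}.$$
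Its projection to $U^i$ is $\mu^i$ or $\nu^i$, so the instances of $\theta$ hold, as does condition 1. Condition 2 holds because each $\tau^i$ comes after $C_2$, each $\nu^i$ comes after $C_1$, and $V_\nu\subseteq V_{\sigma\rho}$. In condition 3, the two prefixes are $\sigma^iF_i$ and the empty model when $i\in I_1$. They are the empty model and $\rho^iF'_i$ when $i\in I_2$. Condition 4 holds because $(I_1,I_2)$ is a splitting, and condition 5 is immediate.

This proves NP-hardness. Finally, $\Gamma$ is inconsistent exactly when $\Gamma\setminus\{\beta>\alpha\}$ entails $\alpha\ge\beta$, which gives coNP-hardness. ∎

## 5 Preference Languages $\mathcal L_{pqT}$ and $\mathcal L''_{pqT}$

We apply the dichotomy to the compact statements of [15] and their negations. We then give a faster algorithm for the tractable ones, with no bound on domain sizes or on the number of variables in a statement.

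### 5.1 The Language $\mathcal L''_{pqT}$

A statement $\varphi\in\mathcal L_{pqT}$ has the form $p\rhd q\parallel T$. Here $p$ and $q$ are assignments to sets $P$ and $Q$ of variables, and $T$ is disjoint from $P\cup Q$. The statement concerns all outcomes $\alpha$ extending $p$ and $\beta$ extending $q$ that agree on $T$. There are three versions.

- The *non-strict* version $\varphi^{(\ge)}$ requires $\alpha\succeq_\pi\beta$ for all such $\alpha,\beta$.
- The *fully strict* version requires $\alpha\succ_\pi\beta$ for all of them.
- The *weakly strict* version requires $\varphi^{(\ge)}$, and $\alpha\succ_\pi\beta$ for at least one choice of $\alpha,\beta$.

We call these statements *positive*, and say that $\varphi$ *mentions* the variables of $P\cup Q\cup T$. Partition $V$ into
$$K_\varphi=\{X\in P\cap Q:p(X)\ne q(X)\},\qquad E_\varphi=T\cup\big((P\cap Q)\setminus K_\varphi\big),$$
$$H_\varphi=(P\setminus Q)\cup(Q\setminus P),\qquad W_\varphi=V\setminus(P\cup Q\cup T).$$

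A pair $(X,\ge_X)$ *supports* $\varphi$ if $X\in K_\varphi$ and $p(X)>_Xq(X)$. It is *neutral* if $X\in E_\varphi$, or $X\in P\setminus Q$ and $p(X)$ is the best value, or $X\in Q\setminus P$ and $q(X)$ is the worst value. Every other pair *opposes* $\varphi$. In these terms, Propositions 11 and 13 of [15] state the following.

**Proposition 2** ([15])**.** *We have $\pi\models\varphi^{(\ge)}$ if and only if the first non-neutral pair of $\pi$, if there is one, supports $\varphi$. A fully strict $\varphi$ holds if and only if, in addition, $V_\pi$ meets $K_\varphi$. A weakly strict $\varphi$ holds if and only if, in addition, $V_\pi$ meets $K_\varphi\cup H_\varphi$.*

**Definition 2.** The language $\mathcal L''_{pqT}$ consists of $\mathcal L_{pqT}$ and the negations $\neg\varphi$, for $\varphi\in\mathcal L_{pqT}$, of the following kinds:

- *balanced*: $H_\varphi=\emptyset$;
- *unary*: $K_\varphi=\emptyset$, $|H_\varphi|=1$, and $\varphi$ is not fully strict;
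- *vacuous*: $K_\varphi=\emptyset$ and $\varphi$ is fully strict.

The language $\mathcal L'_{pqT}$ of [15] consists of $\mathcal L_{pqT}$ and the balanced negations of non-strict statements. Vacuous negations hold in every lex model, and our algorithms discard them.

We break statements into two simple components. A *guard* consists of a set $J$ of variables and a set of *forbidden* pairs. It holds in $\pi$ if every forbidden pair of $\pi$ comes strictly after some variable of $J$. The *demand* for a set $B$ holds in $\pi$ if $V_\pi\cap B\ne\emptyset$.

**Lemma 3.** *Guards and demands are strongly compositional.*

*Proof.* The models of a guard are closed under prefixes, so it suffices to compose two of them, $\pi$ and $\pi'$. A forbidden pair of $\pi\circ\pi'$ comes from $\pi$ or $\pi'$, where a variable of $J$ precedes it. That variable also precedes it in $\pi\circ\pi'$. For a demand, if $V_{\pi'}$ meets $B$ then so does $V_{\pi\circ\pi'}$. ∎

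**Lemma 4.** *Each statement below is equivalent to the conjunction of the guard and the demand in its row. For a unary negation, the guard is imposed only in the form "guard unless $W_\varphi$".*

| Statement | $J$ | Forbidden pairs | Demand |
|---|---|---|---|
| positive $\varphi$ | $K_\varphi$ | opposing pairs | $K_\varphi$ if fully strict; $K_\varphi\cup H_\varphi$ if weakly strict; otherwise none |
| balanced $\neg\varphi$ | $V\setminus E_\varphi$ | supporting pairs | $V\setminus E_\varphi$ if $\varphi$ is non-strict; otherwise none |
| unary $\neg\varphi$, $H_\varphi=\{X\}$ | $\emptyset$ | neutral pairs on $X$ | $V\setminus E_\varphi$ if $\varphi$ is non-strict; otherwise none |

*Proof.* The first row restates Proposition 2, since no pair on $K_\varphi$ is neutral.

In the second row, the neutral pairs are exactly those on $E_\varphi$. So $\neg\varphi^{(\ge)}$ says that $\pi$ has a pair outside $E_\varphi$ and that the first such pair does not support $\varphi$. This is the guard together with the demand. For strict $\varphi$, the negation also holds when $V_\pi\cap K_\varphi=\emptyset$. Such models satisfy the guard, and they include all those that fail the demand. So the negation is equivalent to the guard alone.

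In the third row, no pair supports $\varphi$. So $\neg\varphi^{(\ge)}$ says that $V_\pi$ meets $W_\varphi$ or that $\pi$ has a non-neutral pair on $X$. For weakly strict $\varphi$, the negation also holds when $X\notin V_\pi$. As $V\setminus E_\varphi=W_\varphi\cup\{X\}$, both cases agree with the table. ∎

**Theorem 3.** *Every statement in $\mathcal L''_{pqT}$ is insertion-closed. Those that are not strongly compositional are exactly the unary negations with $W_\varphi\ne\emptyset$.*

*If $\varphi\in\mathcal L_{pqT}$ and $\neg\varphi\notin\mathcal L''_{pqT}$, then $\neg\varphi$ is not insertion-closed. Consistency is then NP-complete for comparisons together with copies of $\neg\varphi$, where a copy renames the variables and adds all further variables to $T$.*

*Proof.* Lemmas 3 and 4 and Proposition 1(III) give closure under insertion. They also give strong compositionality, except for unary negations with $W_\varphi\neq\emptyset$.

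For $X\in H_\varphi$, let $x^0$ be a neutral pair on $X$ and let $x^-$ be an opposing one. Both exist because $|D(X)|\ge2$. For a unary negation with $W_\varphi\ne\emptyset$, we have $x^0\models^*\neg\varphi$, by appending a variable of $W_\varphi$. Also $x^-\models\neg\varphi$. But $x^0\circ x^-=x^0$ satisfies $\varphi$, so $\neg\varphi$ is not strongly compositional.

Now let $\neg\varphi\notin\mathcal L''_{pqT}$. Then there is some $X\in H_\varphi$, and we have two cases.

- If $K_\varphi\neq\emptyset$, choose $Y\in K_\varphi$ and a supporting pair $y^+$ on $Y$.
- Otherwise $\varphi$ is not fully strict and $|H_\varphi|\ge2$. Choose $Y\in H_\varphi\setminus\{X\}$ and a neutral pair $y^+$ on $Y$.

In either case let $y^-$ be an opposing pair on $Y$. By Proposition 2, both $x^0y^-$ and $x^-y^+$ satisfy $\neg\varphi$. Inserting the second into the first after $x^0$ gives $x^0y^+$, which satisfies $\varphi$. So $\neg\varphi$ is not insertion-closed. Pairs on $T$ are neutral, so the copies of $\neg\varphi$ are its instances as a template, and Theorem 2 applies. ∎

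All negations of non-strict statements are compositional [15, Theorem 2]. Theorem 3 therefore also shows that compositionality alone does not give tractability, unless P = NP.

### 5.2 Checking Consistency for Subsets of $\mathcal L''_{pqT}$

We use the usual RAM model, and measure the input by
$$N=\sum_{X\in V}|D(X)|+\sum_{\text{statements}}\big(1+|P|+|Q|+|T|\big).$$
The sets $W_\varphi$ are not listed. For bounded domain sizes and $g\geq 1$, we have $N=O(ng)$.

Given $\Gamma\subseteq\mathcal L''_{pqT}$ and $A\subseteq V$, let $G_A$ consist of the guards of all positive statements and balanced negations in $\Gamma$, together with the guards of those unary negations that have $W_\varphi\cap A=\emptyset$.

**Lemma 5.** *In time $O(N)$ we can find a model $\pi$ of $G_A$ such that every model of $G_A$ is within $V_\pi$.*

*Proof.* To test $W_\varphi\cap A=\emptyset$, count the mentioned variables that lie in $A$ and compare with $|A|$. This identifies $G_A$ in time $O(N)$.

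The empty model satisfies every guard, and $\models^*$ coincides with $\models$ on guards. By Lemmas 1 and 3, it is enough to append pairs, preserving $G_A$, until no pair can be appended. Call a guard, and its statement, *open* while the current model involves no variable of its set $J$. A pair on an unused variable $X$ can be appended exactly when no open guard forbids it. This amounts to three conditions.

- (a) Every open positive statement mentions $X$.
- (b) The order on $X$ respects the arcs of a directed multigraph $\Delta_X$ on $D(X)$. There is an arc from $p(X)$ to $q(X)$ for each open positive $\varphi$ with $X\in K_\varphi$. There is an arc from $q(X)$ to $p(X)$ for each open balanced $\neg\varphi$ with $X\in K_\varphi$.
- (c) The values required to be best or worst, by open positive statements with $X\in H_\varphi$, are so. The values barred from being best or worst, by the unary guards in $G_A$, are not.

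As the model grows, arcs and requirements are only ever deleted.

*Finding a value order.* Call a value a *top candidate* if no arc enters it, it is not barred from being best, and no other value is required to be best. Define *bottom candidates* symmetrically. An order satisfying (b) and (c) exists if and only if $\Delta_X$ is acyclic and there are a top candidate $a$ and a bottom candidate $b\neq a$. For necessity, take the best and worst values of the order. For sufficiency, put $a$ first, $b$ last, and the other values in topological order. Call $X$ *ready* when such an order exists. A ready variable stays ready.

*Maintaining candidates.* For each value, store its in-degree and the number of open statements requiring it to be best. For each variable, keep two doubly linked lists: the unbarred values of in-degree zero, and the values required to be best. If the second list is empty, the first lists the top candidates. If it has one entry, only that value can be a top candidate. If it has more, there is none. Treat bottom candidates in the same way.

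Each deletion updates these data in constant time. We can also read off two candidates of each kind, or all of them if there are fewer, in constant time. This is enough to find $a\neq b$ whenever they exist.

*Maintaining acyclicity.* Mark a value as soon as all remaining arcs into it come from marked values. Then $\Delta_X$ is acyclic exactly when all values are marked, and the order of marking is topological. Marks remain valid when arcs are deleted. For each unmarked value, count the remaining arcs that enter it from unmarked values. An arc is subtracted from a count only once, when it is deleted or its tail is marked, whichever comes first. So marking takes time $O(N)$ in total.

*Choosing a variable.* Let $o$ be the number of open positive statements, and let $c(X)$ be the number of these that mention $X$. Condition (a) says that $c(X)=o$. Keep the unused ready variables in doubly linked buckets indexed by $c(X)$. Take the next variable from bucket $o$, and stop if that bucket is empty. Writing out the order for a chosen $X$ takes time $O(|D(X)|)$.

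*Closing guards.* After appending $X$, use a precomputed occurrence list to label each statement that mentions $X$ with the role of $X$ in it. Then scan the open positive and balanced guards, closing those with $X\in J$. A scanned guard that stays open mentions $X$: for a positive statement by (a), and for a balanced negation because $X\in E_\varphi$. Each scanning step is thus charged to a closure or to an occurrence of $X$, giving $O(N)$ steps in total. Apart from marking, closing a guard takes constant time per mentioned variable, to update its counts, lists, readiness and bucket. Each guard closes at most once. ∎

**Theorem 4.** *Let $\Gamma\subseteq\mathcal L''_{pqT}$ contain $h$ statements that are not strongly compositional, and let $t=1+\min(h,n)$. In time $O(tN)$ we can decide whether $\Gamma$ is consistent and, if it is, find a model $\pi$ such that every model of $\Gamma$ is within $V_\pi$. In particular, consistency for $\mathcal L'_{pqT}$ is decidable in linear time.*

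*Proof.* Let $A_0=V$. In round $i=0,1,\dots$, apply Lemma 5 to $G_{A_i}$ to obtain $\pi_i$, and put $A_{i+1}=V_{\pi_i}$. Stop when $G_{A_{i+1}}=G_{A_i}$.

If a model of $\Gamma$ is within $A_i$, then it satisfies $G_{A_i}$ by Lemma 4, and so it is within $A_{i+1}$. By induction, every model of $\Gamma$ is within every $A_i$.

The sets $A_i$ decrease. Indeed $A_1\subseteq A_0$, and if $A_i\subseteq A_{i-1}$ then $G_{A_i}\supseteq G_{A_{i-1}}$. In that case $\pi_i$ satisfies $G_{A_{i-1}}$, so $A_{i+1}\subseteq A_i$ by Lemma 5. Every round but the last therefore removes a variable and adds the guard of a unary negation with $W_\varphi\ne\emptyset$. By Theorem 3 there are $h$ such negations, so there are at most $t$ rounds.

The final lex model $\pi$ satisfies $G_{V_\pi}$. By Lemma 4, it satisfies $\Gamma$ if it meets all the demands. If it fails a demand, then so does every lex model within $V_\pi$, and $\Gamma$ is inconsistent. The demands can be checked in time $O(N)$, using counting for those of the form $V\setminus E_\varphi$. ∎

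For bounded domain sizes, this lowers the bound of [15] from $O(n^2g)$ to $O(ng)$. It also gives $O(n^2g)$ for the whole of the larger language.

### 5.3 Inference for Arbitrary Queries

Negations outside $\mathcal L''_{pqT}$ are hard in quantity, but an inference problem needs only one.

**Lemma 6.** *For every $\varphi\in\mathcal L_{pqT}$, the negation $\neg\varphi$ is equivalent to a disjunction of at most $|H_\varphi|+2$ terms. Each term is a conjunction of at most three strongly compositional statements of $\mathcal L''_{pqT}$.*

*Proof.* Write $K=K_\varphi$. Let $\varphi'$ be $\varphi^{(\ge)}$ with the variables of $H_\varphi$ removed from $p$ and $q$ and added to $T$. By Proposition 2, $\varphi^{(\ge)}$ fails in $\pi$ exactly when some opposing pair has no variable of $K$ before it. This happens if and only if the balanced negation $\neg\varphi'$ holds, or for some $X\in H_\varphi$:

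- (i) $\pi$ contains a pair on $X$ that opposes $\varphi$; and
- (ii) $X$ is the earliest variable of $K\cup\{X\}$ in $\pi$.

Condition (i) is the negation of the non-strict statement that keeps only $X$ from $p$ and $q$ and has $T=V\setminus\{X\}$. This is a unary negation with empty $W$.

Condition (ii) is the conjunction of the balanced negations of $p(K)\ge q(K)\parallel T'$ and $q(K)\ge p(K)\parallel T'$, where $T'=V\setminus(K\cup\{X\})$. Indeed, a pair on $X$ opposes both statements, whereas a pair on $K$ supports one of them.

If $\varphi$ is strict, we need one more term, $V_\pi\cap B=\emptyset$, where $B$ is $K$ or $K\cup H_\varphi$. This is the non-strict positive statement with $p$ and $q$ empty and $T=V\setminus B$. ∎

Each term has size $O(n)$, and $n\le N$. Applying Theorem 4 to $\Gamma$ together with each term in turn gives the following.

**Corollary 1.** *For $\Gamma\subseteq\mathcal L''_{pqT}$ and any $\varphi\in\mathcal L_{pqT}$, we can decide $\Gamma\models\varphi$ in time $O((1+|H_\varphi|)\,tN)$. By testing $\Gamma\cup\{\varphi\}$, we can decide $\Gamma\models\neg\varphi$ in time $O(tN)$.*

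## 6 Computing Optimal Solutions

The faster consistency test carries over to the optimality classes studied in [15].

Let $\Gamma\subseteq\mathcal L''_{pqT}$ be consistent, and let $\mathcal A$ be a non-empty set of $m$ outcomes. Call two outcomes *$\Gamma$-equivalent* if every model of $\Gamma$ is indifferent between them. For $\alpha\in\mathcal A$, let $\mathcal A_\alpha$ be the set of members of $\mathcal A$ that are not $\Gamma$-equivalent to $\alpha$. Then $\alpha$ belongs to:

- NO (necessarily optimal) if it is optimal in $\mathcal A$ in every model of $\Gamma$;
- PO (possibly optimal) if it is optimal in $\mathcal A$ in some model of $\Gamma$;
- PSO (possibly strictly optimal) if some model of $\Gamma$ ranks it strictly above all of $\mathcal A_\alpha$;
- CSD (undominated) if, for each $\beta\in\mathcal A_\alpha$, some model of $\Gamma$ ranks it strictly above $\beta$.

Insertion-closed statements are compositional, so by [15, Theorem 3] the other classes considered there coincide with PSO.

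**Corollary 2.** *PO and PSO can be computed in time $O(tm(N+mn))$, CSD in time $O(tm^2N)$, and NO in time $O(tmN)$.*

*Proof.* Compute the model $\pi$ of Theorem 4. Two outcomes are $\Gamma$-equivalent exactly when they agree on $V_\pi$. For the first three classes we use the membership tests of [15]. Membership in PO or PSO is one consistency test, with at most $m$ comparisons added to $\Gamma$. Membership in CSD is at most $m$ tests, each with one comparison added.

For NO, choose $\alpha\in\mathcal A$ optimal in $\pi$. Any necessarily optimal outcome is optimal in $\pi$, so it agrees with $\alpha$ on $V_\pi$ and is $\Gamma$-equivalent to $\alpha$. Thus NO is the $\Gamma$-equivalence class of $\alpha$ in $\mathcal A$ if $\Gamma\cup\{\beta>\alpha\}$ is inconsistent for every $\beta\in\mathcal A$. Otherwise it is empty. This takes $m$ tests. ∎

For $\Gamma\subseteq\mathcal L'_{pqT}$ and bounded domain sizes, the worst-case bounds compare as follows.

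| | PO, PSO | CSD | NO |
|---|---|---|---|
| Wilson and George [15] | $O(mn^2(g+m))$ | $O(m^2n^2g)$ | $O(m^2n^2g)$ |
| Corollary 2 | $O(mn(g+m))$ | $O(m^2ng)$ | $O(mng)$ |

## 7 Discussion

Once comparisons between outcomes are allowed, closure under insertion separates the polynomial finite sets of templates from the NP-complete ones. Proposition 1 explains what this adds to strong compositionality: a strongly compositional statement may be made conditional on the user's indifference. Conjunctions of such statements exhaust the tractable cases, unless P = NP. Among the statements of $\mathcal L_{pqT}$ and their negations, the boundary is the language $\mathcal L''_{pqT}$.

Several questions remain. Our hardness proof uses both strict and non-strict comparisons, and languages without them may have other tractable cases. We do not know whether the factor $t$ in Theorem 4 can be removed. Our running times are theoretical, and we have not evaluated the algorithms experimentally. Finally, it would be interesting to find the corresponding boundary for conditional lexicographic models [2, 13].

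## References

[1] M. Bodirsky and J. Kára. The complexity of temporal constraint satisfaction problems. *Journal of the ACM*, 57(2), 2010.

[2] R. Booth, Y. Chevaleyre, J. Lang, J. Mengin, and C. Sombattheera. Learning conditionally lexicographic preference relations. In *Proc. ECAI 2010*, pages 269–274, 2010.

[3] W. F. Dowling and J. H. Gallier. Linear-time algorithms for testing the satisfiability of propositional Horn formulae. *Journal of Logic Programming*, 1(3):267–284, 1984.

[4] P. C. Fishburn. Lexicographic orders, utilities and decision rules: A survey. *Management Science*, 20(11):1442–1471, 1974.

[5] M. R. Garey and D. S. Johnson. *Computers and Intractability*. Freeman, 1979. Problem SP4.

[6] A.-M. George. *Preference Inference Based on Lexicographic and Pareto Models*. PhD thesis, University College Cork, 2019.

[7] A.-M. George and A. Ozaki. On middle grounds for preference statements. arXiv:2508.09553, 2025.

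[8] A. B. Kahn. Topological sorting of large networks. *Communications of the ACM*, 5(11):558–562, 1962.

[9] R. Kohli and K. Jedidi. Representation and inference of lexicographic preference models and their variants. *Marketing Science*, 26(3):380–399, 2007.

[10] R. H. Möhring, M. Skutella, and F. Stork. Scheduling with AND/OR precedence constraints. *SIAM Journal on Computing*, 33(2):393–415, 2004.

[11] T. J. Schaefer. The complexity of satisfiability problems. In *Proc. STOC 1978*, pages 216–226, 1978.

[12] M. Schmitt and L. Martignon. On the complexity of learning lexicographic strategies. *Journal of Machine Learning Research*, 7:55–83, 2006.

[13] N. Wilson. Efficient inference for expressive comparative preference languages. In *Proc. IJCAI 2009*, pages 961–966, 2009.

[14] N. Wilson. Preference inference based on lexicographic models. In *Proc. ECAI 2014*, pages 921–926, 2014.

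[15] N. Wilson and A.-M. George. Efficient inference and computation of optimal alternatives for preference languages based on lexicographic models. In *Proc. IJCAI 2017*, pages 1311–1317, 2017. Numbered results refer to the longer version, arXiv:2410.23913.

[16] N. Wilson, A.-M. George, and B. O'Sullivan. Computation and complexity of preference inference based on hierarchical models. In *Proc. IJCAI 2015*, pages 3271–3277, 2015. Longer version: arXiv:2409.11044.
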